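\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{[\![ #1 ]\!]}
\newcommand{\ci}{\,\hat{\circ}\,}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{How Hard is Functionality of Compositions of Tree Transducers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that equivalence of total deterministic macro tree transducers is
Ackermann-hard, even with a single parameter, and that it is undecidable if the
order of siblings is ignored. The same lower bound holds for functionality of
two-fold compositions that contain such a transducer, and their
finite-valuedness is undecidable. Without parameters, we show that functionality
of $n$-fold compositions is $n$-EXPTIME-complete and that determinizing them
costs $n$ exponentials.
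\end{abstract}

\section{Introduction}
A tree transducer is a finite-state program that recurses over a tree and builds
another one. The top-down tree transducer~\cite{Rounds,Thatcher}, here simply
called \emph{transducer}, is the plainest such device. The \emph{macro tree
transducer}~\cite{EV85} (\emph{mtt}) adds accumulating parameters. Larger
transformations are written as compositions of these devices, and one wants to
know whether a composition has at most one output per input. This property is
called \emph{functionality}.

\'Esik~\cite{Esik} decided functionality for one transducer. Maneth, Seidl and
Vu~\cite{MSV} decided it for any composition of transducers. They give no
complexity bound, and they ask how large a single equivalent transducer has to
be. With parameters much less is known. Functionality then contains the
equivalence problem for deterministic mtts, which has been open since the early
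1980s~\cite{Eng80,Maneth}. That problem is decidable for special cases such as
linear size increase~\cite{EM06} and monadic output~\cite{SMK}. The best lower
bound we know in the literature is the EXPTIME-hardness inherited from top-down
transducers~\cite[Theorem~9]{Maneth}.

We obtain the following results.
\begin{itemize}
\item Equivalence of total deterministic mtts has no primitive recursive
algorithm, even for monadic input and one parameter. Neither has functionality
of such an mtt followed by a linear transducer (Theorem~\ref{thm:ack}).
\item Finite-valuedness of these two-fold compositions is undecidable. So is
equivalence of total deterministic mtts up to the order of siblings
(Theorem~\ref{thm:undec}).
\item Functionality of compositions of $n$ transducers is $n$-EXPTIME-complete.
An equivalent deterministic transducer with look-ahead needs $n$-fold
exponential size, and this size suffices (Theorem~\ref{thm:nfold}). This answers
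the size question of~\cite{MSV}.
\end{itemize}
We do not settle whether equivalence of mtts on ordered trees is decidable. Our
results show what any decision procedure has to cost, and that it cannot be
indifferent to the order of siblings.

The first result rests on the following idea. Benedikt, Duff, Sharad and
Worrell~\cite{BDSW} simulate counter programs by polynomial automata. They
multiply counter values into a product, which becomes zero after an illegal step
and then stays zero. Boiret, Pi\'orkowski and Schmude~\cite{BPS} handle zero
tests by substituting into polynomials. Xiao and Sun~\cite{XS} transfer this to
recursion schemes of order four, where Church numerals provide the arithmetic.
An mtt cannot multiply two numbers that it has computed. We observe that it does
not have to. All that is needed is a \emph{disjunction}: two trees that are
equal if and only if an earlier pair of trees is equal or two numbers are equal.
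We get it from perfect binary trees that branch between the earlier trees at two
different depths.

For compositions of transducers we follow the plan of~\cite{MSV} and absorb one
transducer at a time into a transducer with look-ahead, using a variant of
Baker's product~\cite{Baker}. Our product guesses the look-ahead state of each
intermediate subtree, and each step costs one exponential. The final test must
not add another one. We achieve this by keeping few witness trees per look-ahead
state, in the spirit of the analysis of Herbrand equalities in~\cite{MOSS}. (For
total transducers without look-ahead a polynomial test is given
in~\cite{EMS}.) The lower bound uses Stockmeyer's nested
counters~\cite{Stockmeyer}. Engelfriet~\cite{Eng91} proved related hierarchies
of complete emptiness problems for iterated stack automata.

\section{Top-Down and Macro Tree Transducers}
We write $T_\Sigma$ for the set of trees over a ranked alphabet $\Sigma$. An
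alphabet is \emph{monadic} if no symbol has rank above one.

\begin{definition}
A \emph{transducer} $T=(Q,\Sigma,\Delta,R,q_0)$ has states $Q$, an initial state
$q_0$, and a finite set $R$ of rules $q(a(x_1,\dots,x_k))\to\xi$ with
$a\in\Sigma$ of rank $k$. Here $\xi$ is a tree over $\Delta$ whose leaves may
also be \emph{calls} $q'(x_i)$.
\end{definition}
The set $\p{q}(a(s_1,\dots,s_k))$ consists of all trees obtained from such a
$\xi$ by replacing each call $q'(x_i)$, independently of the others, by a tree
in $\p{q'}(s_i)$. We put $T(s)=\p{q_0}(s)$. The transducer is \emph{linear} if
no $x_i$ occurs twice in a right-hand side. Composition is read from left to
right: $(\tau\ci\tau')(s)=\bigcup_{t\in\tau(s)}\tau'(t)$. A translation $\tau$
is \emph{functional} if $|\tau(s)|\le1$ for all $s$, and \emph{finite-valued} if
$|\tau(s)|$ is bounded.

An \emph{la-transducer} $M=(Q,\Sigma,\Delta,R,I,B)$ has a set $I$ of initial
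states and a complete deterministic bottom-up automaton $B$, its
\emph{look-ahead}, with state set $L$. We write $B(s)$ for the state reached on
$s$. A rule $q(a(x_1\!:\!\ell_1,\dots,x_k\!:\!\ell_k))\to\gamma$ applies to
$a(s_1,\dots,s_k)$ if $B(s_i)=\ell_i$ for all $i$. We put
$M(s)=\bigcup_{q\in I}\p{q}(s)$. We call $M$ \emph{deterministic} if $|I|=1$ and
no two rules have the same left-hand side. The size of a device counts its
rules, states and transitions, and every alphabet symbol together with its rank.

In an \emph{mtt}, each state $q$ has a number $m$ of \emph{parameters}, and the
initial state has none. Our mtts are always total and deterministic. So for each
$q$ and $a$ there is exactly one rule
\[ q(a(x_1,\dots,x_k),y_1,\dots,y_m)\to\zeta, \]
where $\zeta$ is built from output symbols, the parameters $y_j$, and possibly
nested calls $q'(x_i,\zeta_1,\dots,\zeta_{m'})$. By induction on $s$, the rules
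define a tree $q(s,t_1,\dots,t_m)$ for all output trees $t_1,\dots,t_m$.

Let $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$. The class $n$-EXPTIME is
deterministic time $\exp_n(\poly)$. Hardness for the classes Tower and Ackermann
is meant under elementary and primitive recursive reductions,
respectively~\cite{Schmitz}. An Ackermann-hard problem is not primitive
recursive.

\section{Two-Fold Compositions with a Macro Tree Transducer}
A \emph{counter program} has a finite set of control states, an initial control
state $c_0$, and finitely many counters over $\mathbb N$, all initially zero.
Its instructions are triples $(c',o,c)$ that lead from $c'$ to $c$. The
operation $o$ is one of $\op{skip}$, $\op{inc}_i$, $\op{dec}_i$, $\op{reset}_i$
and $\op{zero}_i$. The operation $\op{dec}_i$ is blocked if counter $i$ is zero,
and $\op{zero}_i$ is blocked if it is not. A \emph{run} is a sequence of
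instructions that can be executed from the initial configuration. A \emph{reset
program} does not use $\op{zero}_i$. We use three known facts.
\begin{itemize}
\item[(F1)] Whether a reset program has a run to a given control state is
Ackermann-hard~\cite{Schnoebelen,Schmitz}.
\item[(F2)] Whether a reset program reaches only finitely many configurations is
undecidable~\cite{DFS}.
\item[(F3)] Whether a counter program without resets has a run to a given
control state is undecidable~\cite{Minsky}.
\end{itemize}
Input trees are monadic. The tree $\delta_m(\cdots\delta_1(e)\cdots)$
\emph{encodes} the sequence of instructions $\delta_1\cdots\delta_m$.

\subsection{A Disjunction of Equalities}
Let $f$ be a binary output symbol, let $D(t)=f(t,t)$, and define
\[ G_{j,k}(u,v)=D^j\bigl(f(D^k(u),D^k(v))\bigr). \]

\begin{example}
We have $G_{1,0}(u,v)=f(f(u,v),f(u,v))$ and $G_{0,1}(u,v)=f(f(u,u),f(v,v))$.
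The first tree chooses between $u$ and $v$ by the second step of a path, and the
other by the first step. They are equal exactly if $u=v$. \qed
\end{example}

\begin{lemma}\label{lem:or}
$G_{j,k}(u,v)=G_{k,j}(u,v)$ if and only if $u=v$ or $j=k$.
\end{lemma}
\begin{proof}
In both trees, all nodes of depth at most $j+k$ are labeled $f$. So the trees
are equal if and only if they have equal subtrees at every node
$w\in\{1,2\}^{j+k+1}$. In $G_{j,k}(u,v)$ this subtree is $u$ if $w_{j+1}=1$, and
$v$ otherwise. In $G_{k,j}(u,v)$ the same holds with $w_{k+1}$. This proves the
if-direction. If $j\ne k$ and $u\neq v$, take a node $w$ with
$w_{j+1}\ne w_{k+1}$. \qed
\end{proof}

\subsection{Construction of the Macro Tree Transducer}\label{sec:mtt}
Fix a reset program. The output symbols are $f$ and the leaf $e$. For every
counter $i$ there are two states $P_i$ and $N_i$ with one parameter. Let
$\delta$ be an instruction with operation $o$. The rules of $P_i$ are
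$P_i(e,y)\to y$ and
\[
P_i(\delta(x),y)\to
\begin{cases}
f(P_i(x,y),P_i(x,y)) & \text{if } o=\op{inc}_i,\\
y & \text{if } o=\op{reset}_i,\\
P_i(x,y) & \text{otherwise.}
\end{cases}
\]
The rules of $N_i$ are the same with $\op{dec}_i$ in place of $\op{inc}_i$.
Hence $P_i(s,t)=D^j(t)$ and $N_i(s,t)=D^k(t)$, where $j$ and $k$ count the
increments and decrements of counter $i$ since its last reset in $s$. If $s$
encodes a run, then the counter has the value $j-k$ at its end.

For every control state $c$ there are two states $A_c$ and $B_c$ without
parameters. On the leaf $e$ they output $e$, except that $B_{c_0}(e)\to f(e,e)$.
On an instruction that does not lead to $c$ they both output $e$. Now let
$\delta=(c',o,c)$. If $o$ is not a decrement, the rules are
\[ A_c(\delta(x))\to A_{c'}(x),\qquad B_c(\delta(x))\to B_{c'}(x). \]
If $o=\op{dec}_i$, they are
\begin{align*}
A_c(\delta(x))&\to P_i\bigl(x,\ f(N_i(x,A_{c'}(x)),\ N_i(x,B_{c'}(x)))\bigr),\\
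B_c(\delta(x))&\to N_i\bigl(x,\ f(P_i(x,A_{c'}(x)),\ P_i(x,B_{c'}(x)))\bigr).
\end{align*}
These rules can be written down in polynomial time.

\subsection{Correctness and Consequences}
\begin{lemma}\label{lem:run}
$A_c(s)\ne B_c(s)$ if and only if $s$ encodes a run that ends in $c$.
\end{lemma}
\begin{proof}
We use induction on $s$. The claim is clear for $s=e$, and also if the last
instruction does not lead to $c$. Let $s=\delta(s')$ with $\delta=(c',o,c)$, and
put $u=A_{c'}(s')$ and $v=B_{c'}(s')$. If $o$ is not a decrement, then it is
never blocked and the two outputs are $u$ and $v$. So the claim is the induction
hypothesis.

Let $o=\op{dec}_i$, and let $j,k$ be the two counts for counter $i$ in $s'$. The
outputs are $G_{j,k}(u,v)$ and $G_{k,j}(u,v)$. By Lemma~\ref{lem:or} they differ
if and only if $u\ne v$ and $j\ne k$. The first condition says that $s'$ encodes
a run to $c'$. Given this, the second says that $\delta$ is not blocked. \qed
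\end{proof}

\begin{theorem}\label{thm:ack}
Equivalence of total deterministic mtts is Ackermann-hard, even for monadic
input and at most one parameter per state. The same bound holds for
functionality of $M\ci T$, where $M$ is such an mtt and $T$ is a linear
transducer.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:run}, the mtts with initial states $A_c$ and $B_c$ are
equivalent if and only if no run ends in $c$. Apply (F1).

For the second claim, pair the right-hand sides of $A_c$ and $B_c$ to get a
state that outputs $f(A_c(s),B_c(s))$. Let $T$ start in a state $h$ with the two
rules $h(f(x_1,x_2))\to\mathit{id}(x_1)$ and $h(f(x_1,x_2))\to\mathit{id}(x_2)$,
where $\mathit{id}$ copies its input. The outputs of the composition on $s$ are
$A_c(s)$ and $B_c(s)$. \qed
\end{proof}

Write $t\approx t'$ if $t'$ arises from $t$ by permuting the children of nodes.

\begin{theorem}\label{thm:undec}
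The following are undecidable for total deterministic mtts with monadic input.
\begin{enumerate}
\item[(a)] Is $M\ci T$ finite-valued, where $M$ has at most one parameter per
state and $T$ is a linear transducer?
\item[(b)] Does $M_1(s)\approx M_2(s)$ hold for all $s$, where $M_1$ and $M_2$
have at most four parameters per state?
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Extend a reset program by a new control state $z$, by instructions
$(c,\op{skip},z)$ for all old control states $c$, and by \emph{draining}
instructions $(z,\op{dec}_i,z)$ for all $i$. The original program reaches
infinitely many configurations if and only if runs of the new program can have
arbitrarily many draining instructions. These instructions come at the end of a
run.

Add two states $q_0$ and $Z$ to the mtt of Section~\ref{sec:mtt}, with $q_0$
initial. For every instruction $\delta$ let
\[ q_0(\delta(x))\to Z\bigl(x,f(A_z(x),B_z(x))\bigr), \]
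and for every draining $\delta$ let $Z(\delta(x),y)\to f(y,Z(x,y))$. All other
rules of $q_0$ and $Z$ have the right-hand side $e$. On $\delta(s)$, the output
is a list of $m$ copies of $f(A_z(s),B_z(s))$, where $m$ is the number of
consecutive draining instructions at the top of $s$.

Let $T$ apply the state $h$ above to every entry of the list. It starts in a
state $r$ with the rules $r(f(x_1,x_2))\to f(h(x_1),r(x_2))$ and $r(e)\to e$. By
Lemma~\ref{lem:run}, the composition has $2^m$ outputs on $\delta(s)$ if $s$
encodes a run to $z$, and one output otherwise. Apply (F2).

(b) We use additional unary output symbols $g,g_1,g_2$. Put
$\langle u,v\rangle=f(g_1(u),g_2(v))$. Then
$\langle u,v\rangle\approx\langle u',v'\rangle$ if and only if $u\approx u'$ and
$v\approx v'$. Let
\[
O_A(u,v,t,t')=f(\langle u,t\rangle,\langle v,t'\rangle),\qquad
O_B(u,v,t,t')=f(\langle u,t'\rangle,\langle v,t\rangle).
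\]
There are two ways to match the children of the two roots. One succeeds exactly
if $t\approx t'$, and the other exactly if $u\approx v$. Therefore
\begin{equation}\label{eq:or}
O_A(u,v,t,t')\approx O_B(u,v,t,t')\iff u\approx v\ \text{ or }\ t\approx t'.
\end{equation}
Define states $Z_A$ and $Z_B$ by $Z_A(e,y_1,\dots,y_4)\to y_1$,
$Z_B(e,y_1,\dots,y_4)\to y_2$, and, for $X\in\{A,B\}$ and every $\delta$,
\[
Z_X(\delta(x),y_1,\dots,y_4)\to
Z_X\bigl(x,\ O_A(\bar y),\ O_B(\bar y),\ y_3,\ g(y_4)\bigr),
\]
where $\bar y=(y_1,y_2,y_3,g(y_4))$. Let $s$ contain $m$ instructions. Induction
on $m$ with~\eqref{eq:or} shows that $Z_A(s,u,v,t,t')\approx Z_B(s,u,v,t,t')$ if
and only if $u\approx v$ or $t\approx g^d(t')$ for some $1\le d\le m$. This
plays the role of the polynomial $\prod_d(x-d)$ in~\cite{BPS}.

Now take a counter program without resets. Let $P_i$ and $N_i$ be states without
parameters that output $g^j(e)$ and $g^k(e)$, where $j$ and $k$ count the
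increments and decrements of counter $i$. Define $A_c$ and $B_c$ as in
Section~\ref{sec:mtt}, except for the following rules, where $X\in\{A,B\}$ and
$\delta=(c',o,c)$:
\[
X_c(\delta(x))\to
\begin{cases}
O_X(A_{c'}(x),B_{c'}(x),P_i(x),N_i(x)) & \text{if } o=\op{dec}_i,\\
Z_X(x,A_{c'}(x),B_{c'}(x),P_i(x),N_i(x)) & \text{if } o=\op{zero}_i.
\end{cases}
\]
After a run of length $m$ we have $0\le j-k\le m$. So $\op{dec}_i$ is blocked
exactly if $j=k$, and $\op{zero}_i$ is blocked exactly if $j=k+d$ for some
$1\le d\le m$. The induction of Lemma~\ref{lem:run} now shows that
$A_c(s)\not\approx B_c(s)$ if and only if $s$ encodes a run to $c$. Apply (F3).
\qed
\end{proof}

\section{Arbitrary Compositions of Top-Down Transducers}
An la-transducer is \emph{tidy} if every state $q$ comes with a set
$L_q\subseteq L$ such that
\begin{itemize}
\item $\p{q}(s)\ne\emptyset$ if and only if $B(s)\in L_q$, and
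\item every call $q(x_i)$ in a rule with look-ahead $\ell_1,\dots,\ell_k$
satisfies $\ell_i\in L_q$.
\end{itemize}
We say that $M$ \emph{represents} a translation $\tau$ if
$\tau(s)\subseteq M(s)$ for all $s$, with equality whenever $|\tau(s)|\le1$.
Then $M$ is functional if and only if $\tau$ is, and in that case they are
equivalent.

\subsection{Construction of the LA-Transducer}
Let $T$ be a transducer with states $P$ and initial state $p_0$. Let $M'$ be a
tidy la-transducer that reads the outputs of $T$. It has initial states $I'$ and
look-ahead $B'$ with states $L'$. We construct an la-transducer $M$.

A \emph{guess} $\alpha$ for a right-hand side $\xi$ of $T$ assigns a state
$\alpha(u)\in L'$ to every call occurrence $u$ of $\xi$. It \emph{fits} the sets
$S_1,\dots,S_k\subseteq P\times L'$ if $(p',\alpha(u))\in S_i$ whenever $u$ is
labeled $p'(x_i)$. We write $\xi^\alpha$ for $\xi$ with the convention that $B'$
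reaches the state $\alpha(u)$ at $u$.

The look-ahead $B$ of $M$ has the subsets of $P\times L'$ as states. On
$a(S_1,\dots,S_k)$ it reaches the set of all $(p,\ell)$ for which there are a
rule $p(a(x_1,\dots,x_k))\to\xi$ and a fitting guess $\alpha$ with
$B'(\xi^\alpha)=\ell$. Calls are replaced independently, so induction on $s$
gives
\[
B(s)=\{(p,\ell)\mid T_{p,\ell}(s)\ne\emptyset\},\quad\text{where }
T_{p,\ell}(s)=\{t\in\p{p}(s)\mid B'(t)=\ell\}.
\]
The states of $M$ are the triples $(p,\ell,q)$ in which $q$ is a state of $M'$
and $\ell\in L'_q$. Such a state is initial if $p=p_0$ and $q\in I'$. For all
$\xi$ and $\alpha$ as above, $M$ has the rules
\[ (p,\ell,q)(a(x_1\!:\!S_1,\dots,x_k\!:\!S_k))\to\gamma, \]
where $\gamma$ is any translation of $\xi^\alpha$ by $M'$ from the state $q$. In
this translation, a state $q'$ that arrives at an occurrence $u$ of $p'(x_i)$
becomes the call $(p',\alpha(u),q')(x_i)$. Since $M'$ is tidy and
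$\ell\in L'_q$, we have $\alpha(u)\in L'_{q'}$, so this is a state of $M$.

\subsection{Correctness and Size}
For a state $\mu=(p,\ell,q)$ of $M$ put
$C_\mu(s)=\bigcup_{t\in T_{p,\ell}(s)}\p{q}(t)$.

\begin{lemma}\label{lem:product}
\begin{enumerate}
\item[(a)] $C_\mu(s)\subseteq\p{\mu}(s)$.
\item[(b)] Both sets are nonempty if $(p,\ell)\in B(s)$, and both are empty
otherwise.
\item[(c)] If $C_\mu(s)=\{r\}$, then $\p{\mu}(s)=\{r\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=a(s_1,\dots,s_k)$. We prove (a) and (c) by induction on $s$.

(a) Let $t\in T_{p,\ell}(s)$ arise from $\xi$ by putting a tree $t_u$ at each
call $u$, and let $\alpha(u)=B'(t_u)$. This guess fits $B(s_1),\dots,B(s_k)$. A
translation of $t$ from $q$ consists of a translation $\gamma$ of $\xi^\alpha$
and translations of the trees $t_u$. By induction, the latter are outputs of the
corresponding calls of $\gamma$.

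(b) If $(p,\ell)\in B(s)$, then $C_\mu(s)\ne\emptyset$ because $\ell\in L'_q$.
Otherwise no rule of $\mu$ applies to $s$. Now use (a).

(c) Consider an applicable rule of $\mu$, obtained from $\xi$, $\alpha$ and
$\gamma$. For every occurrence $u$ of a call $p'(x_i)$ in $\xi$, choose any
$t_u\in T_{p',\alpha(u)}(s_i)$. These sets are nonempty since $\alpha$ fits. The
resulting tree lies in $T_{p,\ell}(s)$. Each call $(p',\alpha(u),q')(x_i)$ of
$\gamma$ can be replaced by any tree in the nonempty set $\p{q'}(t_u)$. Every
tree obtained in this way is in $C_\mu(s)$, so it equals $r$.

Thus $\gamma$ agrees with $r$ outside its calls. Let $v$ be a node of $\gamma$
with the call $\mu'(x_i)$. All the choices above were arbitrary, so
$C_{\mu'}(s_i)$ contains only the subtree of $r$ at $v$. By induction the same
holds for $\p{\mu'}(s_i)$. Hence the rule yields only $r$. \qed
\end{proof}

\begin{lemma}\label{lem:represent}
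$M$ is tidy. If $M'$ represents $\tau'$, then $M$ represents $T\ci\tau'$.
\end{lemma}
\begin{proof}
Let $L_{(p,\ell,q)}$ consist of the sets that contain $(p,\ell)$. Then $M$ is
tidy by Lemma~\ref{lem:product}(b) and because guesses fit. The set
$(T\ci M')(s)$ is the union of the sets $C_\mu(s)$ over the initial states
$\mu$. So $M$ represents $T\ci M'$ by Lemma~\ref{lem:product}. Finally,
$(T\ci\tau')(s)\subseteq(T\ci M')(s)$. If the first set has at most one element,
then $|\tau'(t)|\le1$ for all $t\in T(s)$, and the two sets are equal. \qed
\end{proof}

\begin{lemma}\label{lem:size}
Fix $n\geq1$, and let $\tau=T_1\ci\cdots\ci T_n$ have size $N$. In time
$\exp_n(\poly(N))$ one can construct a tidy la-transducer that represents $\tau$
and has at most $\exp_{n-1}(\poly(N))$ states.
\end{lemma}
\begin{proof}
Let $M_{n+1}$ compute the identity, with one state and one look-ahead state.
Construct $M_i$ from $T_i$ and $M_{i+1}$. Then $M_1$ represents $\tau$ by
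Lemma~\ref{lem:represent}.

Let $m_i$, $\lambda_i$ and $h_i$ be the number of states of $M_i$, its number of
look-ahead states, and the largest number of nodes on a path of a right-hand
side. We have
\[ \lambda_i\le 2^{N\lambda_{i+1}},\qquad m_i\le N\lambda_{i+1}m_{i+1},\qquad
h_i\le Nh_{i+1}. \]
So $\lambda_1\le\exp_n(\poly(N))$ and $m_1\le\exp_{n-1}(\poly(N))$. All ranks
are at most $N$, so right-hand sides have at most $2^{\poly(N)}$ nodes. Hence
there are at most $(Nm_i+N)^{2^{\poly(N)}}$ of them, which is within the bound
for $n\ge2$. For $n=1$ the right-hand sides are those of $T_1$, up to renaming.
The tuples of look-ahead states, the guesses and the translations of each
$\xi^\alpha$ can be enumerated within the same bound. \qed
\end{proof}

\subsection{Testing Functionality}
The next test is exponential in the number of states and in the maximal rank,
but polynomial in all the rest. This matters because Lemma~\ref{lem:size} saves
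one exponential on the states.

\begin{lemma}\label{lem:test}
Let $M$ be a tidy la-transducer with $m$ states and input ranks at most $k$.
Functionality of $M$ is decidable in time $|M|^{O(m+k)}$. If $M$ is functional,
an equivalent deterministic la-transducer of polynomial size can be constructed.
\end{lemma}
\begin{proof}
For each left-hand side, call one of its rules \emph{preferred}. If
$B(s)\in L_q$, then by tidiness the preferred rules produce exactly one tree
$\hat q(s)$ from $q(s)$.

\smallskip\noindent\emph{Equations.}
An \emph{equation for $\ell$} is a pair of trees over $\Delta$ with variables
from $Q_\ell=\{q\mid\ell\in L_q\}$. A tree $s$ with $B(s)=\ell$ \emph{satisfies}
it if both sides become equal when each $q$ is replaced by $\hat q(s)$. For a
nonempty set $W$ of such trees, let $\Eq(W)$ be the set of equations that all of
them satisfy.

The set $\Eq(W)$ has a most general unifier, and it consists of exactly the
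equations which this unifier solves. If $\Eq(W')\subsetneq\Eq(W)$, then the
unifier of $\Eq(W)$ arises from that of $\Eq(W')$ by binding at least one more
variable. So a strictly decreasing chain of such sets has at most $m+1$ members.

\smallskip\noindent\emph{Witnesses.}
Start with $W_\ell=\emptyset$ for all $\ell$. Look for a tree
$s=a(w_1,\dots,w_j)$ with $w_i\in W_{\ell_i}$ such that, for $\ell=B(s)$, the
set $W_\ell$ is empty or $s$ violates an equation of $\Eq(W_\ell)$. Add $s$ to
$W_\ell$, and repeat until there is no such tree. In the end $|W_\ell|\le m+1$
for all $\ell$.

Consider two trees over $\Delta$ with calls $q(x_i)$, $q\in Q_{\ell_i}$, where
calls are evaluated by $\hat q$. We use the following observation.
\begin{itemize}
\item[$(*)$] If the two trees have equal values on all of
$W_{\ell_1}\times\dots\times W_{\ell_j}\neq\emptyset$, then they have equal
values on every tuple $(s_1,\dots,s_j)$ in which each $s_i$ satisfies
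$\Eq(W_{\ell_i})$.
\end{itemize}
Indeed, once all components but the $i$-th are fixed, the two trees form an
equation for $\ell_i$. So we may replace witnesses by the $s_i$ one component at
a time.

It follows by induction that for every tree $s$, the set $W_{B(s)}$ is nonempty
and $s$ satisfies $\Eq(W_{B(s)})$. To see this, let $s=a(s_1,\dots,s_j)$, and
substitute the preferred right-hand sides into an equation of $\Eq(W_{B(s)})$.
The result holds on all tuples of witnesses because the procedure has stopped.
Now apply $(*)$.

\smallskip\noindent\emph{Running time.}
We store the values $\hat q(w)$ of all witnesses, and of the current candidate
$s$, in a directed acyclic graph with maximal sharing. It has $d=\poly(|M|)$
nodes. Each round inspects $|M|^{O(k)}$ candidates, and we must test whether $s$
satisfies $\Eq(W)$.

Let output symbols act componentwise on $W$-tuples of trees, and put
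$\mathbf q=(\hat q(w))_{w\in W}$. Let $S$ be the least set of tuples that
contains all $\mathbf q$ and that contains $\mathbf t_1,\dots,\mathbf t_j$
whenever it contains $f(\mathbf t_1,\dots,\mathbf t_j)$. Then $|S|\le d^{m+1}$.
For $\mathbf t\in S$, consider all trees with variables from $Q_\ell$ that
evaluate to $\mathbf t$ on $W$, and let $V(\mathbf t)$ be the set of their
values on $s$. It consists of the trees $\hat q(s)$ with $\mathbf q=\mathbf t$
and, if $\mathbf t=f(\mathbf t_1,\dots,\mathbf t_j)$, of the trees in
$f(V(\mathbf t_1),\dots,V(\mathbf t_j))$.

We compute these sets bottom-up, with sharing, and stop when one of them has two
elements. Two elements give a violated equation. Conversely, removing common top
symbols turns a violated equation into one with a variable $q$ on one side, and
then $V(\mathbf q)$ has two elements. So the test takes time $|M|^{O(m)}$.

\smallskip\noindent\emph{The decision.}
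Discard all rules that mention a look-ahead state $\ell$ with
$W_\ell=\emptyset$. A rule of $q$ \emph{belongs to} $(q,\ell)$ if $B$ reaches
$\ell$ on its left-hand side. The \emph{useful} pairs form the least set with
two properties. It contains $(q,\ell)$ if $q\in I\cap Q_\ell$ and
$W_\ell\neq\emptyset$. It contains $(q',\ell_i)$ if a rule belonging to a useful
pair has look-ahead $\ell_i$ at $x_i$ and calls $q'(x_i)$. We claim that $M$ is
functional if and only if
\begin{enumerate}
\item $\hat q(s)=\hat q'(s)$ for all $s$ and all $q,q'\in I\cap Q_{B(s)}$, and
\item every rule that belongs to a useful pair has the same value as the
preferred rule with its left-hand side, on all subtrees that match its
look-ahead.
\end{enumerate}
Suppose that $(q,B(s))$ is useful. Then $q$ processes $s$ in a translation of
some input, and by tidiness all other calls of this translation can be
completed. So if $M$ is functional, then $\p{q}(s)$ is a singleton. This gives
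(2), and (1) is clear. Conversely, (2) implies by induction that
$\p{q}(s)=\{\hat q(s)\}$ whenever $(q,B(s))$ is useful. Then (1) gives
functionality. By $(*)$ it suffices to check both conditions on witnesses.

For the last claim, keep only the preferred rules and add a new initial state.
For each input symbol and look-ahead, it takes the preferred rule of some state
in $I$ that has one. \qed
\end{proof}

\subsection{Lower Bounds}
Fix $n,p\ge1$ and put $F_j=\exp_j(p)$. We identify words with monadic trees.

\smallskip\noindent\emph{Registers.}
A \emph{cell} is a triple $c=(c^0,c^1,c^2)$ over a fixed alphabet that contains
$0$ and $1$. Each cell is tagged with a level. \emph{Registers} of level $0$ and
of level $j\geq1$ are words of the forms
\[ [_{0,D}\;c_1\cdots c_p\;]_0\qquad\text{and}\qquad
   [_{j,D}\;c_1a_1\cdots c_ma_m\;]_j . \]
Here $D\subseteq\{1,2\}$ is a \emph{flag}, $m\ge1$, and $a_i$ is a register of
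level $j-1$, the \emph{address} of $c_i$. \emph{Track} $d$ of the register is
the word $c_1^dc_2^d\cdots$. A register is \emph{locally correct} if the
following holds for its addresses, and likewise within all nested registers.
\begin{itemize}
\item Tracks $0$ and $1$ of an address are binary numbers, least significant bit
first. Track $1$ is the successor of track $0$, ignoring overflow.
\item Track $0$ of the first address has only zeros. Track $0$ has only ones in
the last address and in no other.
\item The last address has the flag $\emptyset$, and all others have the flag
$\{1\}$.
\end{itemize}
For levels below $n$, a deterministic automaton with $2^{O(n)}p$ states checks
this. A locally correct register is \emph{correct} if moreover, at every nesting
depth, track $1$ of each address but the last equals track $0$ of the next
address. By induction, a correct register of level $j$ has $F_j$ cells. For
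$j\geq1$, their addresses hold the numbers $0,\dots,F_j-1$ on track $0$.

\smallskip\noindent\emph{Tasks.}
A \emph{task} is a word $(j,d)\,r\,r'\,\top$, where $r,r'$ are registers of
level $j<n$ and $\top$ is a leaf. We define a transducer $U$ that copies a
binary symbol $\wedge$, two unary symbols $\mathbf0,\mathbf1$, and $\top$. On a
task, $U$ walks through $r$. At every cell $c$ of level $j$ it outputs $\wedge$,
continues the walk in the second branch, and does the following in the first
branch.
\begin{itemize}
\item If $j\geq1$, it outputs $(j-1,0)$ and copies the address of $c$. It then
skips to a nondeterministically chosen level-$j$ cell $c'$ of $r'$ with
$c'^{\,0}=c^d$, copies its address, and outputs $\top$.
\item If $j=0$, it remembers $c^d$ and the position of $c$, and skips to the
cell $c'$ at that position in $r'$. It outputs $\top$ if $c'^{\,0}=c^d$, and has
no rule otherwise.
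\end{itemize}
At the end of $r$ the walk outputs $\top$. The size of $U$ is polynomial in $n$
and $p$, and its right-hand sides have bounded size. A task of level $j$
\emph{passes} if it is in the domain of the $(j+1)$-fold composition of $U$.
Further applications of $U$ do not change the result.

\begin{lemma}\label{lem:task}
If $r$ and $r'$ are correct, then $(j,d)\,r\,r'\,\top$ passes if and only if
track $d$ of $r$ equals track $0$ of $r'$. In this case the final output depends
only on $j$ and $p$.
\end{lemma}
\begin{proof}
This is immediate for $j=0$. Let $j\ge1$. By induction, the task passes if and
only if for each cell $c$ of $r$ there is a cell $c'$ of $r'$ with
$c'^{\,0}=c^d$ whose address holds the same number. That is the cell at the same
position. The final output is a list of $F_j$ outputs of level $j-1$. \qed
\end{proof}

\begin{lemma}\label{lem:hard}
Functionality of $n$-fold compositions is $n$-EXPTIME-hard. It is Tower-hard if
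$n$ is part of the input.
\end{lemma}
\begin{proof}
The class $n$-EXPTIME equals alternating space
$\exp_{n-1}(\poly)$~\cite{CKS}. Take an alternating Turing machine that uses
space $F_{n-1}$ on the input $x$, where $p>|x|$ is polynomial in $|x|$. We may
assume that every non-halting configuration has two successors.

An input tree consists of a register of level $n-1$ with some flag $D$, followed
by a node with one such subtree for each $d\in D$. A deterministic top-down
automaton of size $2^{O(n)}\poly(p)$ checks the following \emph{local
conditions}.
\begin{itemize}
\item All registers are locally correct.
\item In every register of level $n-1$, track $0$ is a configuration. Unless it
is accepting, tracks $1$ and $2$ are its successors. In the first register,
track $0$ is the initial configuration.
\item The flag of such a register is $\{1,2\}$, a singleton, or $\emptyset$,
according to whether the configuration is universal, existential, or accepting.
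\end{itemize}
Let $r$ be a register of any level $j$, and let $d$ be in its flag. The
\emph{partner} $r'$ of $r$ for $d$ is the next address if $j<n-1$, and the first
register of the subtree for $d$ if $j=n-1$. Consider all the tasks
$(j,d)\,r\,r'\,\top$ of this form. By Lemma~\ref{lem:task} and induction on the
level, those of level below $n-1$ all pass if and only if all registers are
correct. So all tasks pass if and only if the input is an accepting computation
tree.

A total deterministic transducer $E$ outputs all these tasks, joined by
$\wedge$. It walks through the input, and at every opening bracket it starts one
branch for each $d$ in the flag. This branch copies the register and its
partner. On unexpected symbols $E$ outputs $\top$.

Since $E$ is total and deterministic, the product of $E$ and $U$ is a single
transducer for $E\ci U$~\cite{Baker}. It has polynomial size, because both
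transducers have right-hand sides of bounded size. Let $T_1$ output $\mathbf0$
or $\mathbf1$ nondeterministically, and below it $\wedge$. In the first branch
it checks the local conditions, using only $\wedge$ and $\top$ as output. In the
second it runs $E\ci U$. Let $T_2=\dots=T_n=U$.

The domain of the composition is the set of accepting computation trees, and
each of them has at least two outputs. So the composition is functional if and
only if $x$ is rejected. The construction takes time $2^{O(n)}\poly(p)$. Hence
it remains elementary when $n$ is an elementary function of $|x|$, which gives
Tower-hardness. \qed
\end{proof}

\begin{lemma}\label{lem:big}
Fix $n\geq 1$. For every $p$ there is a functional $n$-fold composition of size
$\poly(p)$ such that every equivalent deterministic la-transducer satisfies
$(|Q|+1)\cdot|L|\ge\exp_n(p)$.
\end{lemma}
\begin{proof}
The inputs are words $r\,r'\,\top$, where $r$ and $r'$ are registers of level
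$n-1$ with empty flags and binary tracks. As in Lemma~\ref{lem:hard}, $T_1$
starts branches that ensure that $r$ and $r'$ are correct, and
$T_2=\dots=T_n=U$. At the root, $T_1$ chooses one of two options for one more
branch.
\begin{itemize}
\item It outputs the root $\mathbf1$ and processes $(n-1,0)\,r\,r'\,\top$ as $U$
would.
\item It outputs the root $\mathbf0$ and guesses a cell of $r$ and a cell of
$r'$ that differ on track $0$. It outputs the task $(n-2,0)\,a\,a'\,\top$ for
their addresses $a,a'$. If $n=1$, it checks directly that the two positions
agree and outputs $\top$.
\end{itemize}
By Lemma~\ref{lem:task}, the composition is functional. On correct registers,
its output has the root $\mathbf1$ if their tracks $0$ agree, and $\mathbf0$
otherwise.

Let $M$ be an equivalent deterministic la-transducer. For every
$b\in\{0,1\}^{F_{n-1}}$ fix a correct register $r_b$ with track $0$ equal to
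$b$. Until $M$ produces the root, its whole configuration is a single call.
Associate two items with $b$. The first is $B(r_b\top)$. The second is the state
in which $M$ reaches the second register of $r_br_b\top$, or a special mark if
$M$ has produced the root before that point.

Suppose that $b\ne b'$ have the same two items, and consider the input
$r_br_{b'}\top$. On the first register, $M$ behaves as it does on $r_br_b\top$.
So it either produces the root $\mathbf1$ there, or it continues as on
$r_{b'}r_{b'}\top$ and produces $\mathbf1$ later. But the correct root is
$\mathbf0$. Hence $(|Q|+1)|L|\ge2^{F_{n-1}}=\exp_n(p)$. \qed
\end{proof}

\begin{theorem}\label{thm:nfold}
For every $n\ge1$, functionality of compositions of $n$ top-down tree
transducers is $n$-EXPTIME-complete. It is Tower-complete if $n$ is part of the
input. A functional $n$-fold composition of size $N$ has an equivalent
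deterministic la-transducer of size $\exp_n(\poly(N))$, and $n$ exponentials are
necessary.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:test} to the la-transducer of Lemma~\ref{lem:size}. The
running time is
\[ \exp_n(\poly(N))^{\exp_{n-1}(\poly(N))}\le\exp_n(\poly(N)). \]
If $n$ is part of the input, each of the $n$ product steps and the final test
take elementary time in the size of their arguments. So the problem is in Tower.
The lower bounds are Lemmas~\ref{lem:hard} and~\ref{lem:big}. \qed
\end{proof}

\section{Conclusion}
Each top-down transducer in a composition adds exactly one exponential, both to
the test for functionality and to the size of an equivalent deterministic
transducer. One accumulating parameter costs more than any number of these
steps: it rules out a primitive recursive test, and it makes finite-valuedness
undecidable. Whether equivalence of mtts on ordered trees is decidable remains
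open. Our undecidability proof for unordered trees compares a counter with
unboundedly many values, and it passes that counter as an ordinary tree. The
ordered disjunction of Lemma~\ref{lem:or} needs the counter as a context, which
an mtt cannot pass as a parameter. It is natural to ask whether the problem is
Ackermann-complete.

\begin{thebibliography}{99}
\bibitem{Baker} Baker, B.S.: Composition of top-down and bottom-up tree
transductions. Inf. Control 41(2) (1979)
\bibitem{BDSW} Benedikt, M., Duff, T., Sharad, A., Worrell, J.: Polynomial
automata: zeroness and applications. In: LICS (2017)
\bibitem{BPS} Boiret, A., Pi\'orkowski, R., Schmude, J.: Reducing transducer
equivalence to register automata problems solved by ``Hilbert method''. In:
FSTTCS (2018)
\bibitem{CKS} Chandra, A.K., Kozen, D., Stockmeyer, L.J.: Alternation. J. ACM
28(1) (1981)
\bibitem{DFS} Dufourd, C., Finkel, A., Schnoebelen, Ph.: Reset nets between
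decidability and undecidability. In: ICALP (1998)
\bibitem{Eng80} Engelfriet, J.: Some open questions and recent results on tree
transducers and tree languages. In: Formal Language Theory: Perspectives and
Open Problems. Academic Press (1980)
\bibitem{Eng91} Engelfriet, J.: Iterated stack automata and complexity classes.
Inf. Comput. 95(1) (1991)
\bibitem{EM06} Engelfriet, J., Maneth, S.: The equivalence problem for
deterministic MSO tree transducers is decidable. Inf. Process. Lett. 100(5)
(2006)
\bibitem{EMS} Engelfriet, J., Maneth, S., Seidl, H.: Deciding equivalence of
top-down XML transformations in polynomial time. J. Comput. Syst. Sci. 75(5)
(2009)
\bibitem{EV85} Engelfriet, J., Vogler, H.: Macro tree transducers. J. Comput.
Syst. Sci. 31(1) (1985)
\bibitem{Esik} \'Esik, Z.: Decidability results concerning tree transducers I.
Acta Cybern. 5(1) (1980)
\bibitem{Maneth} Maneth, S.: Equivalence problems for tree transducers: a brief
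survey. arXiv:1405.5597 (2014)
\bibitem{MSV} Maneth, S., Seidl, H., Vu, M.: How to decide functionality of
compositions of top-down tree transducers. arXiv:2209.01044 (2022)
\bibitem{Minsky} Minsky, M.L.: Computation: Finite and Infinite Machines.
Prentice-Hall (1967)
\bibitem{MOSS} M\"uller-Olm, M., Seidl, H., Steffen, B.: Interprocedural
Herbrand equalities. In: ESOP (2005)
\bibitem{Rounds} Rounds, W.C.: Mappings and grammars on trees. Math. Syst.
Theory 4(3) (1970)
\bibitem{Schmitz} Schmitz, S.: Complexity hierarchies beyond Elementary. ACM
Trans. Comput. Theory 8(1) (2016)
\bibitem{Schnoebelen} Schnoebelen, Ph.: Revisiting Ackermann-hardness for lossy
counter machines and reset Petri nets. In: MFCS (2010)
\bibitem{SMK} Seidl, H., Maneth, S., Kemper, G.: Equivalence of deterministic
top-down tree-to-string transducers is decidable. J. ACM 65(4) (2018)
\bibitem{Stockmeyer} Stockmeyer, L.J.: The Complexity of Decision Problems in
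Automata Theory and Logic. Ph.D. thesis, MIT (1974)
\bibitem{Thatcher} Thatcher, J.W.: Generalized$^2$ sequential machine maps.
J. Comput. Syst. Sci. 4(4) (1970)
\bibitem{XS} Xiao, M., Sun, Y.: Tree equivalence of higher-order recursion
schemes is undecidable. arXiv:2610.39678 (2026)
\end{thebibliography}
\end{document}
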